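\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\RF}{R_{\scriptscriptstyle FB}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\title{Exact Error Exponents in the Gaussian Channel with Rate-Limited Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the discrete time AWGN channel with expected power $P$ and a noiseless feedback link whose rate $\RF$ is below the data rate $R$. The error probability is known to decay exponentially in this regime, but the exponent has not been determined. We prove that it equals
$$P-\sqrt{P(1+P)\left(1-e^{-2(R-\RF)}\right)}$$
at every signal-to-noise ratio when $R-\RF$ lies in an interval ending at capacity, and at all sufficiently low signal-to-noise ratios whenever $R-\RF\ge P^9$. One feedback transmission attains this value, and no interactive scheme exceeds it. For all other parameters the formula is achievable and within a factor of two of the optimum, and the exponent tends to exactly $P$ as $\RF$ increases to $R$. The converse rests on a new packing theorem for the sphere. The same theorem shows that Forney's decision feedback exponent is optimal for the Gaussian channel on an interval of rates below capacity.
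\end{abstract}

\section{Introduction}
Feedback leaves the capacity of the AWGN channel unchanged, but under an expected power constraint it transforms the reliability. Without feedback the error probability is exponential in the blocklength \cite{shannon}. With ideal feedback it can be made doubly exponential \cite{sk}, and even an exponential whose order grows linearly with the blocklength \cite{gn}. These schemes return a real number after every channel use, which raises the question of how much reliability a given number of feedback bits can buy.

Mirghaderi, Goldsmith and Weissman \cite{mgw} located a threshold. Super-exponential decay is possible if the feedback rate $\RF$ is at least the data rate $R$. If $\RF<R$, the error exponent $E_1$ is finite, and they proved
\begin{equation}\label{eq:old}
E_{\scriptscriptstyle NoFB}(R)+\RF\ \le\ E_1\ \le\ 4P+\tau_0/2+\RF .
\end{equation}
Here $E_{\scriptscriptstyle NoFB}$ is the exponent without feedback, and $\tau_0>1$ solves $\tau_0-1-\log\tau_0=2\RF$. The two sides of \eqref{eq:old} never meet. Thus the value of feedback has remained unknown in the case where the return link is the slower one.

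In this work we determine $E_1$ on an open set of parameters that meets every signal-to-noise ratio (SNR). At low SNR this set contains all but a vanishing fraction of the pairs $0<\RF<R<C$. The exponent depends on the two rates only through $R-\RF$, so that one nat of feedback is worth exactly one nat less of data. Outside this set we determine $E_1$ within a factor of two.

The main obstacle is already present when the feedback consists of one bit. The receiver can then ask for a retransmission, and the problem becomes that of decision feedback, for which Forney \cite{forney} gave a random coding exponent in 1968. His bounds were refined in \cite{tg,barg,merhav}. Matching converses are known for orthogonal signals \cite{viterbi} and for the average random code \cite{sbm}. We know of no published converse that matches the decision feedback exponent for the best code on the Gaussian channel at a finite bandwidth and a positive rate below capacity. We prove one, in a form strong enough to cover arbitrary interaction.

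Several of our tools have earlier sources. The coding scheme combines the boosted retransmission of \cite{mgw}, the erasure rule of \cite{forney}, and hash feedback as used for variable-length codes in \cite{draper}. The converse uses positive semidefinite kernels, as in the linear programming bounds for spherical codes \cite{dgs,kl}. Recent improvements of those bounds attach a subspace to each codeword; see \cite{barg26}. We attach to each codeword a polynomial obtained from the set of noise vectors that it tolerates. To prove that our kernel is positive we use a matrix version of Dobrushin's induction for polymer models \cite{dobrushin}.

Section II gives the model and Section III the achievable exponent. Section IV states the matching converse and the packing theorem behind it. Section V gives an upper bound for all parameters, and Section VI treats decision feedback. Section VII discusses what remains open. All proofs are in the Appendix.

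\medskip
\noindent\textbf{Notation.} Logarithms are natural. We write $\ip{\cdot}{\cdot}$ for inner products, $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for $L^2$ and operator norms, and $y_+=\max(y,0)$. We put
$$I(s)=-\tfrac12\log(1-s^2).$$
One coordinate of a uniform unit vector in $\mathbb{R}^n$ has density proportional to $(1-s^2)^{(n-3)/2}$. So for fixed $s\in[0,1)$ it falls in $[s,s+1/n]$, and likewise in $[s,1]$, with probability $e^{-nI(s)+o(n)}$.

\section{System Model}
We use the model of \cite{mgw}. A message $m$, uniform on a set $\cM$, is sent in $n$ uses of the channel
$$Y_i=X_i+N_i,$$
where the $N_i$ are independent standard normal variables. After time $i$ the receiver computes a symbol $U_i\in\mathcal U_i$ from $Y^i$, and the transmitter obtains it at once and without error. The inputs are $X_i=f_i(m,U^{i-1})$, and the decision is $\hat m=\phi(Y^n)$. With $\mathcal U=\mathcal U_1\times\dots\times\mathcal U_n$, the constraints are
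$$|\cM|\ge e^{nR},\qquad |\mathcal U|\le e^{n\RF},\qquad \EE\sum_{i=1}^nX_i^2\le nP,$$
the expectation being over the message and the noise. Let $P_e(n,R,\RF,P)$ be the infimum of $\Pr\{\hat m\ne m\}$ over such schemes. The error exponent is
$$E_1(R,\RF,P)=\limsup_{n\to\infty}\,-\frac1n\log P_e(n,R,\RF,P).$$

We assume $0<\RF<R<C=\frac12\log(1+P)$, and write
$$r=R-\RF,\qquad \rho_r=\sqrt{1-e^{-2r}},\qquad \alpha_P=\sqrt{\frac{P}{1+P}},\qquad S_P=\sqrt{P(1+P)}.$$
Then $I(\rho_r)=r$, $I(\alpha_P)=C$ and $I'(\alpha_P)=S_P$. The formula in the abstract is
$$E^*(r,P)=S_P(\alpha_P-\rho_r).$$

\section{$\RF<R$: An Achievable Error Exponent}
Feedback can confine the undetected errors to a subcode of rate $r$. This gives the following bound.

\begin{thm}\label{thm:ach}
For all $0<\RF<R<C$,
$$E_1(R,\RF,P)\ge E^*(R-\RF,P).$$
\end{thm}
\begin{IEEEproof} See Appendix. \end{IEEEproof}

The messages are divided into about $e^{n\RF}$ bins. After most of the block, the receiver makes a tentative decision and compares it with the other messages in its bin. If the decision is much more likely than all of them together, the receiver returns the bin index. Otherwise it asks for a retransmission. The transmitter stays silent when it sees its own bin, and in every other case it repeats the message at high power. Errors are therefore dominated by a wrong decision that lies in the correct bin and also passes the likelihood test.

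\section{$\RF<R$: The Exact Error Exponent}
The scheme above uses the feedback link once and tells the transmitter almost nothing about the noise. Our main result is that it is nevertheless optimal. For $0<\rho<\alpha<1$ put
$$\Delta(\alpha,\rho)=\frac{\rho(\alpha-\rho)}{1-\rho^2},$$
and consider the condition
\begin{equation}\label{eq:region}
\Delta(\alpha,\rho)<\min\{\Delta_0,\rho^{10/9}\}.
\end{equation}

\begin{thm}\label{thm:main}
There is an absolute constant $\Delta_0>0$ such that
$$E_1(R,\RF,P)=P-\sqrt{P(1+P)\left(1-e^{-2(R-\RF)}\right)}$$
whenever $0<\RF<R<C$ and $(\alpha_P,\rho_r)$ satisfies \eqref{eq:region}. In particular, there is an absolute constant $c_0>0$ such that the formula holds in both of the following cases:
\begin{enumerate}
\item[(a)] $P$ is arbitrary and $R-\RF\ge\max\{C-c_0,\,C/2\}$;
\item[(b)] $P\le c_0$ and $R-\RF\ge P^9$.
\end{enumerate}
\end{thm}
\begin{IEEEproof} See Appendix. \end{IEEEproof}

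Once the feedback sequence is fixed, the inputs form an ordinary codebook. A large exponent requires that, for typical noise, no other word of this codebook be close to the output. Since the feedback may depend on the noise, each word may need this property for only a small set of noise vectors. This leads to a weighted packing problem.

Let $0\le\rho<\alpha\le1$, and let $x_1,\dots,x_M$ be unit vectors in $\mathbb R^n$, with repetitions allowed. Put
$$A_i=\left\{w\in x_i^\perp:\ |w|=1,\ \ \ip{\alpha x_i+\sqrt{1-\alpha^2}\,w}{x_j}\le\rho\ \text{ for all }j\ne i\right\}.$$
Let $a_i$ be the normalized surface measure of $A_i$. We call $W=\sum_ia_i$ the $(\alpha,\rho)$-\emph{weight} of the list, and define
$$\Gamma(\alpha,\rho)=\limsup_{n\to\infty}\frac1n\log\sup W,$$
where the supremum is over all finite lists in $\mathbb R^n$. A random list and the union bound give $\Gamma(\alpha,\rho)\ge I(\rho)$. The next theorem says that random lists are optimal.

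\begin{thm}\label{thm:pack}
There is an absolute constant $\Delta_0>0$ such that $\Gamma(\alpha,\rho)\le I(\rho)$ whenever \eqref{eq:region} holds.
\end{thm}
\begin{IEEEproof} See Appendix. \end{IEEEproof}

Linear programming shows that a point of a large list has many neighbors. That bounds the \emph{expected} number of words close to the output. It is not enough here, because the expectation may come from rare noise vectors, on which the receiver can simply ask for a retransmission.

We use the sets $A_i$ themselves. The indicator of $A_i$ vanishes on a cap in the direction of every neighbor. The high degree parts of these caps are almost orthogonal. By Bessel's inequality, the low degree part of the indicator is then a polynomial that almost vanishes at the neighbors, although its mean is $a_i$. A kernel that is positive semidefinite on low degree polynomials shows that this cannot happen at every point of a list whose weight is too large.

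\section{$\RF<R$: An Upper Bound for All Parameters}
The elementary part of the converse needs no restriction on the parameters.

\begin{thm}\label{thm:all}
For all $0<\RF<R<C$, with $r=R-\RF$,
$$E_1(R,\RF,P)\le e^{-2r}\left(P-\sqrt{P(e^{2r}-1)}\right)\le\frac{E^*(r,P)}{1-\min\{1/2,\,P/8\}}.$$
\end{thm}
\begin{IEEEproof} See Appendix. \end{IEEEproof}

For example, let $P=1$, $R=0.3$ and $\RF=0.15$. The bounds \eqref{eq:old} are about $0.15$ and $5.1$, while Theorems \ref{thm:ach} and \ref{thm:all} give $0.280\le E_1\le0.303$. The two theorems also show that, for every $P$ and every $R<C$,
$$\lim_{\RF\uparrow R}E_1(R,\RF,P)=P.$$
So the discontinuity found in \cite{mgw} is a jump from exactly $P$ to infinity.

\section{Decision Feedback}
Consider block codes of rate $R$ and average power at most $P$, with no feedback, whose decoder may declare an erasure. Let $E_{\scriptscriptstyle DF}(R,P)$ be the supremum of the undetected error exponents of code sequences whose erasure probability tends to zero. If erased blocks are repeated, this is the exponent of decision feedback. The function $E^*(R,P)$ is the Gaussian form of the random coding exponent of Forney \cite{forney} and of Telatar and Gallager \cite{tg}.

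\begin{thm}\label{thm:df}
Theorems \ref{thm:ach}, \ref{thm:main} and \ref{thm:all} hold with $E_{\scriptscriptstyle DF}(R,P)$ in place of $E_1$ and $R$ in place of $R-\RF$. In particular, for every $P$,
$$E_{\scriptscriptstyle DF}(R,P)=E^*(R,P)\qquad\text{if }\ \max\{C-c_0,\,C/2\}\le R<C.$$
\end{thm}
\begin{IEEEproof} See Appendix. \end{IEEEproof}

In the range of Theorem \ref{thm:main}, therefore, the best use of a feedback link of rate $\RF$ gives the same exponent as decision feedback at the data rate $R-\RF$.

\section{Summary and Discussion}
We found the exact error exponent of the Gaussian channel with feedback slower than the data, near capacity at every SNR and at almost all rates when the SNR is low. In this range, neither repeated interaction nor information about the noise improves on a single hash combined with a likelihood test.

We have not determined the exponent for all parameters. The constants $\Delta_0$ and $c_0$ given by the proof are very small, and we have not tried to optimize them. Removing condition \eqref{eq:region} altogether would settle a classical packing problem. Suppose that there are spherical codes of some rate $R_1$ with all inner products at most $s<\rho_{R_1}$, that is, codes exponentially larger than Shannon's lower bound \cite{shannon}. Use them in the first phase of our scheme. For typical noise, every wrong word has log-likelihood ratio at most $-P(1-s)+4\sqrt P$ per channel use. On the other hand, $E^*(r,P)/P\to1-\rho_r$ as $P\to\infty$. For large $P$, small $\RF$ and $R$ just below $R_1$, such codes would therefore beat $E^*$.

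Our upper bounds also apply under the stricter per channel use feedback constraint of \cite{mgw}. Our scheme does not meet that constraint, and the exponent in that case remains open.

\section{Appendix}

\begin{IEEEproof}[Proof of Theorem \ref{thm:ach}]
Fix $\eta>0$ with $R<(1-\eta)C$, then $r'\in(r/(1-\eta),C)$, and then $E\in(0,E^*(r',P))$. Let $n_1=\lfloor(1-\eta)n\rfloor$. For large $n$, divide $\lceil e^{nR}\rceil$ messages into $\lfloor e^{n\RF}\rfloor-1$ bins of size at most $e^{n_1r'}$.

In the first $n_1$ channel uses, send a codeword $x(m)$ of norm $\sqrt{n_1P}$. Let $Y$ be the output and $\hat m_1$ the maximum likelihood decision. Put
$$\Sigma(m)=\sum_{m'\ne m\text{ in the bin of }m}\frac{p(Y|m')}{p(Y|m)},\qquad\text{where}\quad \frac{p(Y|m')}{p(Y|m)}=e^{\ip{Y}{x(m')-x(m)}}.$$
The receiver \emph{accepts} if $\Sigma(\hat m_1)\le e^{-n_1E}$. It returns the bin of $\hat m_1$ if it accepts, and one additional symbol if it does not.

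Draw the codewords independently and uniformly from the sphere. Their rate is below capacity, so $\Pr\{\hat m_1\neq m\}\to0$ \cite{shannon}. With probability tending to one, $\ip Y{x(m)}=n_1P+o(n)$ and $|Y|^2=n_1(1+P)+o(n)$. Let $\theta=I'(\rho_{r'})/S_P\in(0,1)$. Given such $Y$ and $x(m)$, subadditivity of $y\mapsto y^\theta$ and convexity of $I$ give
$$\EE\,\Sigma(m)^\theta\le\exp\Big(n_1\big[r'-\theta P+\max_s(\theta S_Ps-I(s))\big]+o(n)\Big)=e^{-n_1\theta E^*(r',P)+o(n)}.$$
By Markov's inequality, we can fix codebooks for which $\hat m_1$ is correct and accepted with probability tending to one.

For the remaining channel uses, choose the origin and one further point for each message, with all squared distances at least $8(R+E+1)n$. A greedy volume argument provides such points with squared norms at most $Bn$, where $B$ does not depend on $n$. The transmitter sends the origin if the feedback is the bin of $m$, and the point of $m$ otherwise. The expected energy is at most $n_1P+o(1)Bn\le nP$. The receiver finds the nearest point. It outputs $\hat m_1$ if this is the origin, and the corresponding message otherwise.

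The nearest point is wrong with probability at most $|\cM|e^{-n(R+E+1)}$. Any other error requires an accepted decision $\hat m_1\ne m$ in the bin of $m$. This has probability
$$\frac1{|\cM|}\sum_{m'}\int_{\{\hat m_1=m',\ \text{accepted}\}}\Sigma(m')\,p(y|m')\,dy\le e^{-n_1E}.$$
Hence $E_1\ge(1-\eta)E$. Let $\eta\to0$, $r'\to r$ and $E\to E^*(r,P)$.
\end{IEEEproof}

\medskip
The following lemma reduces the converse to the packing problem.

\begin{lem}\label{lem:fb}
Let $P_1>P$ and $0<\rho<\alpha_{P_1}$. If $\Gamma(\alpha_{P_1},\rho)<R-\RF$, then $E_1(R,\RF,P)\le S_{P_1}(\alpha_{P_1}-\rho)$.
\end{lem}
\begin{IEEEproof}
Write $\alpha=\alpha_{P_1}$. If the conclusion fails, there are $E>S_{P_1}(\alpha-\rho)$ and schemes of arbitrarily large length with $e^{nE}P_e\to0$. For $u\in\mathcal U$, let $f(m,u)\in\mathbb R^n$ be the inputs determined by $m$ and $u$. The output density is
$$p(y|m)=(2\pi)^{-n/2}e^{-|y-f(m,u(y))|^2/2},$$
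where $u(y)$ is the feedback sequence produced by $y$.

Let $\mathcal G$ be the event that $p(Y^n|m')\ge e^{-nE}p(Y^n|m)$ for some $m'\ne m$. Then
\begin{equation}\label{eq:rival}
\Pr\{\mathcal G,\ \hat m=m\}\le\frac{e^{nE}}{|\cM|}\int\sum_{m'\ne\phi(y)}p(y|m')\,dy=e^{nE}P_e,
\end{equation}
so $\Pr\{\mathcal G\}\to0$.

Let $\mathcal L(u)=\{m:|f(m,u)|^2\le nP_1\}$, and write $U=U^n$. By Markov's inequality, $m\in\mathcal L(U)$ with probability at least $1-P/P_1$. For $m\in\mathcal L(u)$, define the unit vector
$$x(m,u)=(nP_1)^{-1/2}\left(f(m,u),\sqrt{nP_1-|f(m,u)|^2}\right)\in\mathbb R^{n+1}.$$
Let $A(m,u)$ and $W(u)$ be the sets and the $(\alpha,\rho)$-weight of the list $\{x(m,u)\}_{m\in\mathcal L(u)}$. Append an independent standard normal $N_0$ to the noise to obtain $\tilde N\in\mathbb R^{n+1}$. Let $w(m,u)$ be the normalized projection of $\tilde N$ on $x(m,u)^\perp$.

Suppose that $m\in\mathcal L(U)$ and that $\mathcal G$ fails, and put $\tilde Y=\sqrt{nP_1}\,x(m,U)+\tilde N$. For every other $m'\in\mathcal L(U)$ we have
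$$|\tilde Y-\sqrt{nP_1}\,x(m',U)|^2\ge|Y^n-f(m',U)|^2\ge|\tilde N|^2-N_0^2+2nE,$$
that is,
\begin{equation}\label{eq:margin}
\sqrt{nP_1}\,\ip{\tilde Y}{x(m,U)-x(m',U)}\ge nE-N_0^2/2.
\end{equation}
By causality, $\EE(\sum_iX_iN_i)^2\le nP$. Thus $\ip{\tilde N}{x(m,U)}$ is bounded in probability, and so is $|\tilde N|-\sqrt n$. Outside an event of vanishing probability,
$$\frac{\tilde Y}{\sqrt{n(1+P_1)}}=\alpha\,x(m,U)+\sqrt{1-\alpha^2}\,w(m,U)+o(1)$$
in norm. Since $\alpha-E/S_{P_1}<\rho$, \eqref{eq:margin} then gives $w(m,U)\in A(m,U)$.

For fixed $m$ and $u$, the vector $w(m,u)$ is uniform on its sphere. A union bound over the value of $U$ therefore yields
$$1-\frac P{P_1}-o(1)\le\sum_{u\in\mathcal U}\Pr\{m\in\mathcal L(u),\ w(m,u)\in A(m,u)\}=\frac1{|\cM|}\sum_{u\in\mathcal U}W(u).$$
Some $W(u)$ is thus at least a constant times $e^{n(R-\RF)}$, contrary to the hypothesis.
\end{IEEEproof}

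\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Take $\Delta_0$ from Theorem \ref{thm:pack}, which is proved below. Condition \eqref{eq:region} is open, so it holds for $(\alpha_{P_1},\rho)$ when $P_1>P$ and $\rho<\rho_r$ are close to $P$ and $\rho_r$. Then $\Gamma(\alpha_{P_1},\rho)\le I(\rho)<r$. Apply Lemma \ref{lem:fb} and pass to the limit to get $E_1\le E^*(r,P)$. Theorem \ref{thm:ach} gives equality.

Write $\Delta=\Delta(\alpha_P,\rho_r)$, and take $c_0$ small. In case (a), convexity of $I$ gives
$$\Delta=I'(\rho_r)(\alpha_P-\rho_r)\le C-r\le\min\{c_0,r\}\le\rho_r^2<\rho_r^{10/9}.$$
In case (b), $\Delta<\rho_rS_P<\Delta_0$. Also $\rho_r^2\ge2re^{-2r}\ge2P^9/(1+P)\ge S_P^{18}$, so $\Delta<\rho_r^{10/9}$. Thus \eqref{eq:region} holds in both cases.
\end{IEEEproof}

\medskip
Theorem \ref{thm:pack} needs three lemmas. The first adapts the Elias--Bassalygo argument of restricting a code to a random cap.

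\begin{lem}\label{lem:cap}
Let $0\le\rho<\alpha<1$, $0\le\rho'<\alpha'\le1$ and $s,q\in[0,1)$. Put $\ell=\sqrt{(1-s^2)(1-q^2)}$. If $\alpha=sq+\ell\alpha'$ and $\rho<sq+\ell\rho'$, then
$$\Gamma(\alpha,\rho)\le I(s)+\Gamma(\alpha',\rho').$$
In particular, for $0<\varphi<\varphi_0<\pi/2$,
\begin{equation}\label{eq:elias}
\rho<\sin\varphi\cos(\varphi_0-\varphi)\quad\Longrightarrow\quad\Gamma(\sin\varphi_0,\rho)\le I(\sin\varphi).
\end{equation}
\end{lem}
\begin{IEEEproof}
Take a list of weight $W$ and a uniform unit vector $v$. Let $J=\{i:s\le\ip{x_i}v\le s+1/n\}$. For $i\in J$, let $\tilde x_i$ be the normalized projection of $x_i$ on $v^\perp$.

Condition on $i\in J$, and draw a uniform unit vector $\tilde w$ orthogonal to $v$ and $\tilde x_i$. Put $\tilde y=\alpha'\tilde x_i+\sqrt{1-\alpha'^2}\,\tilde w$ and $y=qv+\sqrt{1-q^2}\,\tilde y$. Uniformly for $j\in J$,
$$\ip y{x_j}=sq+\ell\ip{\tilde y}{\tilde x_j}+O(1/n).$$
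Taking $j=i$ shows that $y=\alpha x_i+\sqrt{1-\alpha^2}\,w+O(1/n)$, where $w$ is the normalized projection of $y$ on $x_i^\perp$. By invariance under the rotations that fix $x_i$, the vector $w$ is uniform. If $w\in A_i$ and $n$ is large, the display gives $\ip{\tilde y}{\tilde x_j}\le\rho'$ for all other $j\in J$. Hence the expected $(\alpha',\rho')$-weight of $\{\tilde x_i\}_{i\in J}$ in $v^\perp$ is at least $We^{-nI(s)-o(n)}$.

For \eqref{eq:elias}, take $s=\sin\varphi$, $q=\cos(\varphi_0-\varphi)$, $\alpha'=1$ and $\rho'=0$. We have $\Gamma(1,0)=0$, because at most $2n$ unit vectors in $\mathbb R^n$ can have pairwise nonpositive inner products \cite{rankin}.
\end{IEEEproof}

\begin{lem}\label{lem:psd}
Let $\Psi(G)$ be a real power series in the entries of a $2\times2$ matrix $G$, with $\Psi(0)=0$ and $\Psi(G^T)=\Psi(G)$. Let $\psi_j$ be the sum of the absolute values of its coefficients of degree $j$. Suppose that $k>0$ and
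$$\sum_{j\ge1}\psi_j(4k)^j\le2k.$$
Then, for each integer $0\le D\le kn$, the homogeneous part of degree $D$ of $\exp(n\operatorname{tr}G+n\Psi(G))$, evaluated at $G_{pq}=\ip{v_p}{v'_q}$, is a positive semidefinite kernel in the pairs of vectors $(v_1,v_2)$ and $(v_1',v_2')$.
\end{lem}
\begin{IEEEproof}
Write the degree $j$ part of $\Psi$ as the entrywise inner product $\ip{B_j}{G^{\otimes j}}$, sharing each coefficient equally among the entries of $G^{\otimes j}$ that give its monomial. Then $B_j$ is a symmetric matrix on $(\mathbb R^2)^{\otimes j}$, it commutes with permutations of the factors, and $\|B_j\|\le\psi_j$.

For a nonempty $S\subseteq[D]=\{1,\dots,D\}$ of size $j$, let $w_S$ act on $(\mathbb R^2)^{\otimes D}$ as $j!\,n^{1-j}B_j$ on the factors in $S$ and as the identity on the others. For $V\subseteq[D]$ put
$$Z_V=\sum_{\mathcal F}\prod_{S\in\mathcal F}w_S,$$
where $\mathcal F$ runs over the families of disjoint nonempty subsets of $V$, including the empty family. The factors in each product commute, so $Z_V$ is symmetric. By the exponential formula, the homogeneous part in question is $(n^D/D!)\ip{Z_{[D]}}{G^{\otimes D}}$. The entries of $G^{\otimes D}$ are the inner products of the tensors $v_{p_1}\otimes\dots\otimes v_{p_D}$ and $v'_{q_1}\otimes\dots\otimes v'_{q_D}$. So it suffices to show that $Z_{[D]}$ is positive definite.

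We show by induction on $|V|$ that $Z_V$ is invertible and that $\|Z_{V\setminus i}Z_V^{-1}\|\le2$ for $i\in V$. Separating the set that contains $i$ gives
$$Z_VZ_{V\setminus i}^{-1}=\mathrm{Id}+\sum_{S:\ i\in S\subseteq V}w_S\,Z_{V\setminus S}Z_{V\setminus i}^{-1}.$$
By telescoping and the induction hypothesis, $\|Z_{V\setminus S}Z_{V\setminus i}^{-1}\|\le2^{|S|-1}$. The sum therefore has norm at most
$$\sum_j\binom{D-1}{j-1}j!\,n^{1-j}2^{j-1}\psi_j\le\sum_jj(2k)^{j-1}\psi_j\le\sum_j(4k)^{j-1}\psi_j\le\frac12.$$
This completes the induction. The same argument applies to $\theta\Psi$ for every $\theta\in[0,1]$. Thus $Z_{[D]}$ is joined to the identity by a path of invertible symmetric matrices, and it is positive definite.
\end{IEEEproof}

\medskip
For the third lemma we recall some facts about $L^2$ of the standard Gaussian measure $\gamma$ on a Euclidean space \cite{janson}. It is the orthogonal sum of the Hermite spaces of degrees $l=0,1,\dots$, and the $l$th space is identified with the symmetric tensors of order $l$. For a linear contraction $\Lambda$, the operator $T_\Lambda$ acts on that space as $\Lambda^{\otimes l}$. For a scalar $\theta$, the operator $T_\theta$ multiplies it by $\theta^l$. In one dimension and for $0<\theta<1$, the kernel of $T_\theta$ with respect to $\gamma$ is Mehler's kernel
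\begin{equation}\label{eq:mehler}
(1-\theta^2)^{-1/2}\exp\frac{2\theta yy'-\theta^2(y^2+y'^2)}{2(1-\theta^2)}.
\end{equation}
The functions $\cE_\xi(z)=\exp(\sqrt n\ip\xi z-n|\xi|^2/2)$ satisfy $\ip{\cE_\xi}{T_\theta\cE_{\xi'}}=e^{n\theta\ip\xi{\xi'}}$. Each polynomial $u$ of degree at most $d$ is obtained by applying a unique constant coefficient differential operator $\mathcal D_u$ in $\xi$, of order at most $d$, to $\cE_\xi$ at $\xi=0$. Such a polynomial satisfies $\|\partial_vu\|\le\sqrt d\,\|u\|$ for every direction $v$ with $|v|\le1$.

\begin{lem}\label{lem:core}
There is an absolute constant $\eps_0>0$ such that $\Gamma(\eps,\rho)\le I(\rho)$ whenever $0<\eps\le\eps_0$ and $\eps^9/2\le\rho\le\eps^9$.
\end{lem}
\begin{IEEEproof}
We use a small absolute constant $\mu\le1/100$, fixed in Step 6. Constants in $O(\cdot)$ are absolute and do not depend on $\mu$. Each estimate holds when $\eps$ is small in terms of $\mu$, and $n$ is large in terms of $\eps$ and $\rho$. Terms $o(n)$ are uniform over lists and indices. Put
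$$c=\eps\rho,\qquad\tau=10\rho/\eps,\qquad b=\eps^7,\qquad\kappa=\eps^{21},\qquad k=\frac{c^2}{8\mu}.$$
Thus $\tau$, $c$, $\rho^2$ and $c^2$ have orders $\eps^8$, $\eps^{10}$, $\eps^{18}$ and $\eps^{20}$. Define
\begin{gather*}
\beta(t)=\frac{\rho-\eps t}{\sqrt{(1-\eps^2)(1-t^2)}},\qquad L=\frac1{\sqrt{1-\beta(c)^2}},\qquad\omega(t)=L\beta(t),\\
\Phi_0(t)=-\frac{\omega(t)^2}2-\frac{\mu(t-c)^2}2,\qquad\lambda=\Phi_0'(0),\qquad t_0=\frac k\lambda,\qquad\delta=\frac{L^2-1}2-\log L.
\end{gather*}
We have $(1-c^2)(1-\beta(c)^2)=1-\rho^2$, $\omega(c)^2=L^2-1$ and $\lambda=c(\mu+L^2/(1-\eps^2))$. Hence
\begin{equation}\label{eq:facts}
\Phi_0(c)-I(c)=-\delta-I(\rho),\quad\ \delta=O(\rho^4),\quad\ \Phi_0(0)\le-\frac{\rho^2}2,\quad\ c\le\lambda\le(1+2\mu)c.
\end{equation}
Call $t$ \emph{central} if $|t|\le t_0/4$. The central values include a neighborhood of $c$. They satisfy $|t|<\tau$ and $\rho/2\le\beta(t)\le\omega(t)\le3\rho/2$.

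Take a list with $(\eps,\rho)$-weight $W\ge2$, and write $t_{ij}=\ip{x_i}{x_j}$. We must show that $W\le e^{nI(\rho)+o(n)}$.

\smallskip
\emph{Step 1: Pruning the list.}
By \eqref{eq:elias}, $\Gamma(\eps,2\rho)\le I(3\rho)<5\rho^2$. The geodesic $\rho$-neighborhood of $A_i$ is contained in the corresponding set for $(\eps,2\rho)$. So the measures of these neighborhoods add up to at most $e^{5n\rho^2}$.

Suppose that $0<a_i<e^{-33n\rho^2}$. A cap of measure $a_i$ has angular radius $\varphi$ with $\cos\varphi\ge8\rho$. For $0<y\le\varphi$,
$$\frac{\sin(y+\rho)}{\sin y}\ge\cos\rho+8\rho\sin\rho\ge1+7\rho^2.$$
Among sets of given measure on a sphere, caps have the smallest neighborhoods (L\'evy's isoperimetric inequality). So the neighborhood of $A_i$ has measure at least $(1+7\rho^2)^{n-3}a_i\ge e^{6n\rho^2}a_i$. These indices therefore contribute less than $1$ to $W$, and we delete them. Here and below we keep the original sets $A_i$ for the surviving indices.

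If $j\ne i$ and $t_{ij}>\tau$, every $w\in A_i$ has $\ip w{x_j}<-9\rho$, which forces $a_i\le e^{-40n\rho^2}$. Hence $t_{ij}\le\tau$ for the survivors. If $q$ of them have $t_{ij}<-2\sqrt\tau$ with a fixed $i$, the squared norm of their sum lies between $4\tau q^2$ and $q+\tau q^2$, so $q\le1/(3\tau)$. Color the graph of these pairs greedily and keep the heaviest color class. At the cost of a factor independent of $n$ in $W$, we may now assume
\begin{equation}\label{eq:pruned}
a_i\ge e^{-33n\rho^2},\qquad-2\sqrt\tau\le t_{ij}\le\tau\quad(i\ne j).
\end{equation}
Let $e_{ij}=(x_j-t_{ij}x_i)/\sqrt{1-t_{ij}^2}$. For distinct $i,j,l$,
\begin{equation}\label{eq:dirs}
-3\sqrt\tau\le\ip{e_{ij}}{e_{il}}\le2\tau,\qquad\text{and}\qquad\ip w{e_{ij}}\le\beta(t_{ij})\ \text{ for }w\in A_i.
\end{equation}

\smallskip
\emph{Step 2: Counting neighbors.}
For $|t|\le\tau$, let $\nu_i(t)$ be the number of $j\neq i$ with $|t_{ij}-t|\le1/n$. We claim that
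\begin{equation}\label{eq:count}
\nu_i(t)\le\exp\left(n\left[\beta(t)_+^2/2+O(\eps^{22})\right]\right).
\end{equation}
A standard Gaussian vector $z$ in $x_i^\perp$ has $z/|z|\in A_i$ and $|z|^2\le n$ with probability at least $a_i/2$. In that event all the corresponding variables $\ip z{e_{ij}}$ are at most $\sqrt n(\beta(t)_++o(1))$.

Slepian's inequality \cite{slepian} says that increasing the correlations of standard normal variables increases the probability that all of them lie below a given level. By \eqref{eq:dirs}, we may replace our variables by $\sqrt{2\tau}\,G_0+\sqrt{1-2\tau}\,G_j$, with independent standard normal $G_0,G_1,\dots$. Since $\Pr\{G_0<-9\rho\sqrt n\}\le a_i/4$, we obtain
$$\frac{a_i}4\le\Pr\{\max_jG_j\le y\sqrt n\}\le\exp\left(-\nu_i(t)e^{-ny^2/2-o(n)}\right),\qquad y=\frac{\beta(t)_++9\rho\sqrt{2\tau}}{\sqrt{1-2\tau}}+o(1).$$
Now \eqref{eq:count} follows from \eqref{eq:pruned}, since $\beta(t)=O(\rho)$ and $\rho^2\sqrt\tau=O(\eps^{22})$.

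Next define
$$g(t)=\min_{0<\zeta\le1}\left(\lambda\zeta|t|-k\log\zeta\right).$$
The minimum is attained at $\zeta=\min\{1,t_0/|t|\}$. We claim that
\begin{equation}\label{eq:moment}
\sum_{i,j}\sqrt{a_ia_j}\,e^{ng(t_{ij})}\le W\exp\left(n\left[\rho^2/2+O(c^2)\right]\right),
\end{equation}
where the sum includes $i=j$.

For $0\le t\le\rho$ we have $\beta(t)^2/2\le\rho^2/2-ct+O(c^2)$, and $g(t)\le ct+k\log(\lambda/c)\le ct+c^2$. For $\rho\le t\le\tau$ we have $\beta(t)_+^2/2\le(1-\eps)\rho^2/2+O(c^2)$. Moreover, for all $|t|\le1$,
$$g(t)\le g(1)=O(\mu^{-1}\eps^{20}\log(1/\eps))\le\eps\rho^2/2.$$
By \eqref{eq:count} and $\sqrt{a_ia_j}\le(a_i+a_j)/2$, the pairs with $t_{ij}\ge-1/n$, including the diagonal, satisfy \eqref{eq:moment}.

For the other pairs use the odd polynomial $H(t)=\sum_{l\le kn,\ l\text{ odd}}(n\lambda t)^l/l!$. For $|t|\le1$,
$$|H(t)|\le e^{ng(t)}\le e^{o(n)}(1+|H(t)|).$$
The first inequality follows from the definition of $g$. The second is trivial if $n\lambda|t|\le3$. Otherwise it is Stirling's formula for the largest odd $l\le n\min\{\lambda|t|,k\}$. Also $|H(t)|\ge\lambda$ for $t<-1/n$. The matrix $(H(t_{ij}))$ is positive semidefinite, so
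$$\sum_{t_{ij}<0}\sqrt{a_ia_j}\,|H(t_{ij})|\le\sum_{t_{ij}>0}\sqrt{a_ia_j}\,H(t_{ij}).$$
This proves \eqref{eq:moment}.

\smallskip
\emph{Step 3: Polynomials that almost vanish at the neighbors.}
We work in the Gaussian $L^2$ spaces of the hyperplanes $x^\perp$. Let $\Pi$ be the orthogonal projection on polynomials of degree at most $d=\lfloor\kappa n\rfloor$. Let $\chi$ be the indicator of the shell $L\sqrt n-n^{1/4}\le|z|\le L\sqrt n$. The chi-square density gives $\|\chi\|^2=e^{-n\delta+o(n)}$. On $x_i^\perp$ put
$$F_i(z)=\chi(z)\mathbf 1_{A_i}(z/|z|),\qquad u_i=\Pi F_i,\qquad\text{so that}\quad\|u_i\|^2\le\|F_i\|^2=a_i\|\chi\|^2\le a_i.$$

Let $x,x'$ be unit vectors with $t=\ip x{x'}\in(-1,1)$, and let $e=(x'-tx)/\sqrt{1-t^2}$. For a polynomial or an exponential function $u$ on $x^\perp$, define a function on $\{x,x'\}^\perp$ by
$$\cR_{x,x'}u=T_{\sqrt b}\left[\,z\mapsto u(\sqrt n\,\omega(t)e+z)\,\right].$$
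The aim of this step is to prove that, for each $i$,
\begin{equation}\label{eq:bessel}
\sum_{j:\ t_{ij}\text{ central}}e^{-n\omega(t_{ij})^2/2}\,\|\cR_{x_i,x_j}u_i\|^2\le a_i\,e^{-n\delta+o(n)}.
\end{equation}

Call $h\in L^2(\mathbb R,\gamma)$ \emph{admissible} if it is supported in $[0,2\rho\sqrt n]$ and $\int|h|\,d\gamma\le n$. For a unit vector $e\in x^\perp$ and a function $v$ on $\{x,e\}^\perp$, put
$$(J_{e,h}v)(ye+z)=h(y)\,(T_{\sqrt b}v)(z).$$
We first show that, for admissible $h,h'$,
\begin{equation}\label{eq:orth}
|\ip e{e'}|\le3\sqrt\tau\quad\Longrightarrow\quad\|J_{e,h}^*(\mathrm{Id}-\Pi)J_{e',h'}\|\le e^{-\kappa n}.
\end{equation}
Indeed, $J_{e,h}v=T_\Lambda(h\otimes v)$, where $\Lambda$ fixes $e$ and multiplies its orthogonal complement by $\sqrt b$. With the corresponding $\Lambda'$, we have $\|\Lambda\Lambda'\|\le|\ip e{e'}|+2\sqrt b\le\theta/3$, where $\theta=9\sqrt b$. Write a subscript $l$ for the Hermite component of degree $l$. Then
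\begin{align*}
|\ip{J_{e,h}v}{(\mathrm{Id}-\Pi)J_{e',h'}v'}|&\le\sum_{l>d}(\theta/3)^l\,\|(h\otimes v)_l\|\,\|(h'\otimes v')_l\|\\
&\le3^{-\kappa n}\,\|T_{\sqrt\theta}(h\otimes v)\|\,\|T_{\sqrt\theta}(h'\otimes v')\|\\
&\le3^{-\kappa n}\,\|T_{\sqrt\theta}h\|\,\|T_{\sqrt\theta}h'\|\,\|v\|\,\|v'\|.
\end{align*}
By \eqref{eq:mehler}, $\|T_{\sqrt\theta}h\|^2=\ip h{T_\theta h}\le2n^2e^{8\theta\rho^2n}$, and likewise for $h'$. Since $\theta\rho^2=O(\sqrt\eps\,\kappa)$, this proves \eqref{eq:orth}.

Fix $i$. For central $t_{ij}$ let $y_j=\sqrt n\,\omega(t_{ij})$. On polynomials of degree at most $d$, evaluation at $y_j$ is represented in $L^2([y_j,y_j+1],dy)$ by the Legendre reproducing kernel, whose norm is $d+1$. Divide this kernel by the Gaussian density. We obtain an admissible $h_j$, supported in $[y_j,y_j+1]$, such that
$$\int h_jq\,d\gamma=q(y_j)\quad\text{if }\deg q\le d,\qquad\qquad\|h_j\|^2\le e^{n\omega(t_{ij})^2/2+o(n)}.$$
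Let $J_j=J_{e_{ij},h_j}$. By \eqref{eq:dirs}, $F_i$ vanishes where $\ip z{e_{ij}}>y_j$, so $J_j^*F_i=0$. Therefore
\begin{equation}\label{eq:key}
\cR_{x_i,x_j}u_i=J_j^*\Pi F_i=-J_j^*(\mathrm{Id}-\Pi)F_i.
\end{equation}
Consider those $j$ with $|t_{ij}-t|\le1/n$, for a fixed central $t$. By \eqref{eq:dirs}, \eqref{eq:count} and \eqref{eq:orth}, the block matrix $(J_j^*(\mathrm{Id}-\Pi)J_l)_{j,l}$ has norm at most
$$\max_j\|h_j\|^2+\nu_i(t)e^{-\kappa n}\le e^{n\omega(t)^2/2+o(n)}.$$
Hence $\sum_j\|J_j^*(\mathrm{Id}-\Pi)F_i\|^2\le e^{n\omega(t)^2/2+o(n)}\|F_i\|^2$. Use \eqref{eq:key} and sum over at most $n$ values of $t$ to obtain \eqref{eq:bessel}.

\smallskip
\emph{Step 4: A positive semidefinite kernel.}
For $u$ on $x^\perp$ and $u'$ on $x'^\perp$, with $t=\ip x{x'}\in(-1,1)$, put
$$K_{x,x'}(u,u')=e^{n\Phi_0(t)}\ip{\cR_{x,x'}u}{\cR_{x',x}u'}.$$
Let $\xi\in x^\perp$ and $\xi'\in x'^\perp$, and write $p=\ip\xi{x'}$, $p'=\ip x{\xi'}$ and $s=\ip\xi{\xi'}$. Then $\ip\xi e=p/\sqrt{1-t^2}$. The projections of $\xi$ and $\xi'$ on $\{x,x'\}^\perp$ have inner product $s+tpp'/(1-t^2)$. Hence $K_{x,x'}(\cE_\xi,\cE_{\xi'})=e^{n\Phi(t,p,p',s)}$, where
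$$\Phi(t,p,p',s)=\Phi_0(t)+bs+\frac{L(\rho-\eps t)(p+p')}{\sqrt{1-\eps^2}\,(1-t^2)}-\frac{p^2+p'^2-2btpp'}{2(1-t^2)}.$$
For any unit vectors $x,x'$, possibly equal, and complex $\zeta$ with $|\zeta t|<1$, define on polynomials
$$K^\zeta_{x,x'}(u,u')=\mathcal D_u\mathcal D_{u'}\,e^{n\Phi(\zeta t,\zeta p,\zeta p',\zeta s)}\Big|_{\xi=\xi'=0},$$
where $\mathcal D_u$ acts on $\xi$ and $\mathcal D_{u'}$ on $\xi'$. This is analytic in $\zeta$, and $K^1=K$ when $|t|<1$. Let $\hat K_{x,x'}(u,u')$ be the sum of its Taylor coefficients at $\zeta=0$ of orders at most $kn$.

Apply Lemma \ref{lem:psd} to the pairs $(\sqrt\lambda\,x,\sqrt b\,\xi)$ and the series $\Psi=\Phi-\Phi_0(0)-\lambda t-bs$. The entries of $G$ are $\lambda t$, $\sqrt{\lambda b}\,p$, $\sqrt{\lambda b}\,p'$ and $bs$. Thus $\sum_j\psi_j(4k)^j$ is the value of $\Psi$, with its coefficients replaced by their absolute values, at
$$t=4t_0=O(\eps^{10}/\mu),\qquad p=p'=4k/\sqrt{\lambda b}=O(\eps^{23/2}/\mu).$$
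The term $\mu t^2/2$ contributes $kc^2/\lambda^2\le k$. All the other terms contribute
$$O(\eps^2t^2+\rho p+p^2)=O(\eps^{41/2}/\mu^2)\le k.$$
So the lemma applies. Derivatives are limits of linear combinations of evaluations, and hence
\begin{equation}\label{eq:psd}
\sum_{i,j}\hat K_{x_i,x_j}(u_i,u_j)\ge0
\end{equation}
for every finite family of unit vectors $x_i$ and polynomials $u_i$ on $x_i^\perp$.

\smallskip
\emph{Step 5: The truncation error.}
We claim that for all unit $x,x'$ and all $u,u'$ of degree at most $d$,
\begin{equation}\label{eq:trunc}
\left|\hat K_{x,x'}(u,u')-\mathbf 1_{\{t\text{ central}\}}K_{x,x'}(u,u')\right|\le\|u\|\,\|u'\|\,e^{n[g(t)-\rho^2/2+2c^2-k/600]}.
\end{equation}
Let $|\zeta|\le2$ and $|\zeta t|\le t_0$, and expand
$$e^{n\Phi(\zeta t,\zeta p,\zeta p',\zeta s)}=e^{n\Phi_0(\zeta t)}\sum_{l,l'}c_{ll'}\,p^lp'^{\,l'}e^{nb\zeta s}.$$
Cauchy's estimate on $|p|=|p'|=\kappa$ gives $|c_{ll'}|\le\kappa^{-l-l'}e^{O(\kappa n)}$. Regard functions on $x^\perp$ and $x'^\perp$ as functions on $\mathbb R^n$ through the orthogonal projections. Since $\partial_{x'}\cE_\xi=\sqrt n\,p\,\cE_\xi$,
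$$K^\zeta_{x,x'}(u,u')=e^{n\Phi_0(\zeta t)}\sum_{l,l'\le d}c_{ll'}\,n^{-(l+l')/2}\int(\partial_{x'}^lu)\,T_{b\zeta}(\partial_x^{l'}u')\,d\gamma.$$
On polynomials of degree at most $d$, both $T_{b\zeta}$ and $n^{-1/2}\partial_v$ with $|v|=1$ are contractions. Also $(d+1)^2\kappa^{-2d}e^{O(\kappa n)}\le e^{nc^2}$. So the last sum is at most $e^{nc^2}\|u\|\|u'\|$ in absolute value.

For complex $y$ with $|y|\le t_0$, we have $\Phi_0(y)=\Phi_0(0)+\lambda y-\mu y^2/2+O(\eps^2|y|^2)$. Since $2\mu t_0\le\lambda$, the real part of $\lambda y-\mu y^2/2$ on each circle is largest on the positive real axis. With \eqref{eq:facts}, this gives
\begin{equation}\label{eq:cauchy}
|K^\zeta_{x,x'}(u,u')|\le\|u\|\,\|u'\|\exp\left(n\left[c^2-\rho^2/2+\lambda|\zeta t|-\mu|\zeta t|^2/4\right]\right).
\end{equation}

If $t$ is central, apply Cauchy's estimate on $|\zeta|=2$ to the coefficients of order above $kn$. Here $\lambda|\zeta t|\le k/2$, and \eqref{eq:trunc} follows from $\log2-1/2>1/600$.

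Otherwise apply it on $|\zeta|=\min\{1,t_0/|t|\}$ to the coefficients of order at most $kn$. On this circle $\lambda|\zeta t|-k\log|\zeta|=g(t)$, and
$$\frac{\mu|\zeta t|^2}4\ge\frac{\mu t_0^2}{64}=\frac{kc^2}{512\lambda^2}\ge\frac k{600}.$$
This proves \eqref{eq:trunc}, including the case $x=x'$.

\smallskip
\emph{Step 6: An upper bound on the quadratic form.}
Let $Q$ be the sum in \eqref{eq:psd} for our list and the polynomials of Step 3. Replace $\hat K$ by $K$ on the central pairs and by zero on the others. By \eqref{eq:moment} and \eqref{eq:trunc}, the total error is at most
\begin{equation}\label{eq:err1}
We^{n[O(c^2)-k/600]}.
\end{equation}
We shall make the same replacement for independent uniform $x,x'$ and polynomials of norm at most one. In that case $\EE e^{ng(t)}\le\EE e^{n\lambda|t|}\le2e^{n\lambda^2/2}$, so the expected error is at most
\begin{equation}\label{eq:err2}
e^{-n\rho^2/2}\,e^{n[O(c^2)-k/600]}.
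\end{equation}
Recall that $k=c^2/(8\mu)$. Fix $\mu$ so small that the brackets in \eqref{eq:err1} and \eqref{eq:err2} are at most $-c^2$.

For the central pairs use $\Phi_0(t)\le-\omega(t)^2/2$, the inequality $\ip v{v'}\le(\|v\|^2+\|v'\|^2)/2$, and \eqref{eq:bessel}. Since $\delta=O(\rho^4)\le c^2$, we get
\begin{equation}\label{eq:upper}
Q\le We^{-n\delta+o(n)}.
\end{equation}

\smallskip
\emph{Step 7: A lower bound on the quadratic form.}
The form \eqref{eq:psd} is symmetric, positive semidefinite and invariant under the orthogonal group. By the Cauchy--Schwarz inequality, the pairing of two rotated copies of the family $(x_i,u_i)$ is at most $Q$. Average over two independent uniform rotations. Given the image of $x_i$, the average of the image of $u_i$ is $a_i\Pi\chi$. Hence
\begin{equation}\label{eq:avg}
Q\ge W^2\,\EE\,\hat K_{x,x'}(\Pi\chi,\Pi\chi),
\end{equation}
with $x,x'$ independent and uniform.

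The polynomial $\Pi\chi$ is radial. Let $q(y)$ be its conditional mean given $\ip ze=y$, which does not depend on the unit vector $e$. The two functions paired in $K_{x,x'}(\Pi\chi,\Pi\chi)$ coincide, and their mean is $q(\sqrt n\,\omega(t))$. Thus
\begin{equation}\label{eq:radial}
K_{x,x'}(\Pi\chi,\Pi\chi)\ge e^{n\Phi_0(t)}\,q(\sqrt n\,\omega(t))^2.
\end{equation}
Let $\mathcal I=[\sqrt n\,\omega(c)-1,\sqrt n\,\omega(c)]$. The function $h=\mathbf 1_{\mathcal I}/\gamma(\mathcal I)$ is admissible. With $h_e(z)=h(\ip ze)$, we have
$$\int hq\,d\gamma=\ip{h_e}\chi-\ip{(\mathrm{Id}-\Pi)h_e}\chi.$$
The first term is the conditional probability of the shell given $\ip ze\in\mathcal I$. Since $\omega(c)^2+1=L^2$, it is at least $1/2-o(1)$ by the central limit theorem. The second term is unchanged if we average over a uniform $e$. By \eqref{eq:orth}, its square is at most
$$\EE_{e,e'}\ip{h_e}{(\mathrm{Id}-\Pi)h_{e'}}\le e^{-\kappa n}+\|h\|^2\Pr\{|\ip e{e'}|>3\sqrt\tau\}\le e^{-\kappa n}+e^{2n\rho^2-4n\tau}=o(1).$$
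So $\int hq\,d\gamma\ge1/4$. The Lebesgue density of $h\,d\gamma$ on $\mathcal I$ is $e^{o(n)}$, and therefore $\int_{\mathcal I}q(y)^2dy\ge e^{-o(n)}$.

Since $\omega'(c)\ne0$, the map $t\mapsto\sqrt n\,\omega(t)$ covers $\mathcal I$ as $t$ runs over an interval of central values within $o(1)$ of $c$. Integrate \eqref{eq:radial} against the density of $t$ and use \eqref{eq:facts}:
$$\EE\left[\mathbf 1_{\{t\text{ central}\}}K_{x,x'}(\Pi\chi,\Pi\chi)\right]\ge e^{n[\Phi_0(c)-I(c)]-o(n)}=e^{-n[\delta+I(\rho)]-o(n)}.$$
The error \eqref{eq:err2} is exponentially smaller, because $\delta+I(\rho)=\rho^2/2+O(\rho^4)<\rho^2/2+c^2$. So \eqref{eq:avg} gives
$$Q\ge W^2e^{-n[\delta+I(\rho)]-o(n)}.$$
Comparison with \eqref{eq:upper} yields $W\le e^{nI(\rho)+o(n)}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:pack}]
Let $\Delta=\Delta(\alpha,\rho)$ and $\rho'=\Delta^{9/10}$. By \eqref{eq:region}, $\rho'<\rho$. So there is $q\in(0,1)$ with
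$$\rho'=\rho\sqrt{\frac{1-q^2}{1-\rho^2q^2}}.$$
Put $s=\rho q$ and $\ell=\sqrt{(1-s^2)(1-q^2)}$. Direct calculation gives
$$\rho=sq+\ell\rho',\qquad(1-s^2)(1-\rho'^2)=1-\rho^2,\qquad\ell\,\frac{1-\rho'^2}{\rho'}=\frac{1-\rho^2}\rho.$$
Define $\alpha'$ by $\alpha=sq+\ell\alpha'$. Then
$$\alpha'=\rho'+\frac{\alpha-\rho}\ell=\rho'+\Delta\,\frac{1-\rho'^2}{\rho'}=\Delta^{1/10}\left(1+\Delta^{4/5}-\Delta^{9/5}\right).$$
If $\Delta_0$ is small enough, then $\alpha'\le\eps_0$ and $\alpha'^9/2<\rho'<\alpha'^9$. For $\rho''$ slightly larger than $\rho'$, Lemmas \ref{lem:cap} and \ref{lem:core} give
$$\Gamma(\alpha,\rho)\le I(s)+\Gamma(\alpha',\rho'')\le I(s)+I(\rho'').$$
As $\rho''\downarrow\rho'$, the right side tends to $I(s)+I(\rho')=I(\rho)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:all}]
Combine Lemma \ref{lem:fb} with \eqref{eq:elias}, taking $\sin\varphi_0=\alpha_{P_1}$ and $\sin\varphi<\rho_r$. In the limit $\sin\varphi_0=\alpha_P$, $\sin\varphi=\rho_r$, we obtain
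$$E_1\le S_P\left(\sin\varphi_0-\sin\varphi\cos(\varphi_0-\varphi)\right)=S_P\cos\varphi\sin(\varphi_0-\varphi)=e^{-2r}\left(P-\sqrt{P(e^{2r}-1)}\right).$$
The ratio of $E^*=S_P(\sin\varphi_0-\sin\varphi)$ to this bound is $1-\eta$, where
$$\eta=\tan\varphi\,\tan\frac{\varphi_0-\varphi}2=\frac{\sin\varphi\,(\sin\varphi_0-\sin\varphi)}{\cos\varphi\,(\cos\varphi+\cos\varphi_0)}.$$
We have $\eta\le\sin\varphi/(1+\sin\varphi)\le1/2$, and also $\eta\le\sin^2\varphi_0/(8\cos^2\varphi_0)=P/8$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:df}]
For achievability, use only the first phase of the proof of Theorem \ref{thm:ach}, with $n_1=n$ and a single bin, and erase when the decision is not accepted. For the converse, repeat the proof of Lemma \ref{lem:fb} with $|\mathcal U|=1$. Restrict the integral in \eqref{eq:rival} to the outputs that are not erased, so that $P_e$ becomes the undetected error probability. Since the erasure probability vanishes, we still have $\Pr\{\mathcal G\}\to0$. The rest of that proof, and the proofs of Theorems \ref{thm:main} and \ref{thm:all}, are unchanged.
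\end{IEEEproof}

\end{document}
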